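# Why must the scores be geometric: a proof with three athletes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scoring rule ranks athletes by the points they collect over a season. Kondratev, Ianovski and Nesterov showed that two axioms, concerning the removal of an athlete who always wins or always loses, single out the geometric scoring rules. We give a short, self-contained proof of their theorem. Three athletes share three consecutive positions and finish either in one order or in its reverse. The point at which two of them break even is the ratio of two adjacent gaps between scores, and the axioms force this ratio to be the same everywhere. It follows that the axioms need only be imposed on seasons with at most two distinct finishing orders.

## 1. Introduction

When an athlete is disqualified from a championship, those who finished behind her move up, their points are recounted, and the standings may change. This can happen even if she won every race, or lost every race, so that her results say nothing about how the others compare.

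Kondratev, Ianovski and Nesterov (2024) determined which scoring rules avoid this while ranking such an athlete first or last, as appropriate. They are the geometric rules, in which each gap between consecutive scores is a fixed multiple of the next. Their proof compares entire score vectors for fields of different sizes, and then solves the resulting system of affine equivalences.

In this paper we obtain the common ratio directly from one family of seasons. Section 2 illustrates the idea and reviews the earlier arguments. Section 3 states the theorem, and Section 4 draws two further consequences from its proof. The proofs are in Appendix A and rely on no outside result.

## 2. A five-race paradox

The biathlon scores studied by Kondratev et al. (2024) begin 60, 54, 48, 43, 40. Imagine a season with five athletes, in which two races end $v\succ w\succ a\succ b\succ c$ and three end $v\succ w\succ c\succ b\succ a$. Athlete $a$ finishes the season one point ahead of $b$. If $v$ is disqualified, however, it is $b$ who inherits the bronze (Table 1).

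**Table 1.** A hypothetical season under the biathlon scores

| Athlete | Total with $v$ | Total without $v$ |
|---|---|---|
| $v$ | $5\cdot60=300$ | – |
| $w$ | $5\cdot54=270$ | $5\cdot60=300$ |
| $c$ | $2\cdot40+3\cdot48=224$ | $2\cdot43+3\cdot54=248$ |
| $a$ | $2\cdot48+3\cdot40=\mathbf{216}$ | $2\cdot54+3\cdot43=237$ |
| $b$ | $5\cdot43=215$ | $5\cdot48=\mathbf{240}$ |

*Notes*: The larger of the totals of $a$ and $b$ is in bold.

Athlete $a$ is always one place above $b$ or one place below. With $v$ present, a good day gains her 5 points on $b$ and a bad day costs her 3, so she breaks even at $5/3$ bad days per good day. Without $v$ she breaks even at $6/5$. Her actual rate, $3/2$, lies between the two. Such a season exists whenever two break-even rates differ, and this observation will prove the theorem.

### Earlier arguments

The characterisation first appeared, in a slightly different form, in Fine and Fine (1974, theorem 4.3).¹ Kondratev et al. (2024) found it independently. They derive it from a proposition stating that, under either axiom, the scores are strictly decreasing and the vector for a small field is affinely equivalent to an end segment of the vector for a larger one.²

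They justify this proposition in two ways. One is to invoke Fishburn (1981, theorem 1), by which inequivalent score vectors disagree on some season. The other is a direct construction. After proving monotonicity, they rescale one vector to match the other in two entries, choose a fraction that witnesses a discrepancy in a third entry, and assemble a season from four or five groups of races, according to the sign of the fraction. On either route the proposition is needed once for each axiom, and a recursion then extracts the scores.

Our proof needs neither the proposition nor Fishburn's theorem. It uses both axioms at once to cut the field down to three athletes, where two groups of races suffice, with no rescaling and no distinction of signs. We keep two ingredients of the proof of Kondratev et al.: the classical device of separating two real numbers by a fraction, and the form $1+p+p^2+\cdots$ of the scores.³

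## 3. Geometric scoring rules

We work in the model of Kondratev et al. (2024). Fix a bound $M$ on the number of athletes, possibly $M=\infty$. A **season**, or profile, is a non-empty finite list of races, each a strict order of the same finite set of $m\le M$ athletes.

**Definition 1.** A **scoring rule** specifies a real vector $s^m=(s^m_1,\dots,s^m_m)$ for each field size $m\le M$. Position $j$ in a race earns $s^m_j$ points. Athletes are ranked by their totals over the season, and equal totals are ties.

We assume neither that the scores decrease nor that the vectors for different $m$ are related.

**Definition 2.** A **unanimous winner** finishes first in all races, and a **unanimous loser** finishes last in all races. A rule satisfies **independence of unanimous winners** if a unanimous winner is always ranked strictly above everyone else, and deleting her from the season preserves the ranking of the rest. It satisfies **independence of unanimous losers** if a unanimous loser is always ranked strictly below everyone else, and deleting her preserves the ranking of the rest.

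Vectors $s$ and $t$ are **affinely equivalent** if $s_j=\alpha t_j+\beta$ for all $j$, for some $\alpha>0$ and some $\beta$. Since everyone runs the same number of races, such vectors give the same rankings.

**Definition 3.** A scoring rule is **geometric** if there is a single $p\in(0,\infty)$ such that each $s^m$ is affinely equivalent to the vector whose $j$th entry is $p^{m-j}$ if $p>1$, $m-j$ if $p=1$, and $1-p^{m-j}$ if $p<1$.

The three cases can be treated together. Put
$$g_0=0,\qquad g_k=1+p+\dots+p^{k-1}\quad(k\ge1).$$
Then $p^k=1+(p-1)g_k$, and $g_k=k$ when $p=1$. So in every case the definition says that, up to affine equivalence, an athlete who beats $k$ rivals in a race earns $g_k$ points.

The quantities that decided the example of Section 2 are the **gaps** and, when these are positive, the **gap ratios**:
$$d^m_j=s^m_j-s^m_{j+1}\quad(1\le j\le m-1),\qquad r^m_j=\frac{d^m_j}{d^m_{j+1}}\quad(1\le j\le m-2).$$
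The ratio $r^m_j$ is the break-even rate for a trio of athletes in positions $j,j+1,j+2$. The axioms let us delete everyone above and below the trio, so this rate must be the same as in a field of three. That common rate is $p$.

**Theorem 4** (Kondratev, Ianovski and Nesterov, 2024; cf. Fine and Fine, 1974). *The scoring rules that satisfy both independence of unanimous winners and independence of unanimous losers are exactly the geometric ones.*

Kondratev et al. also admit two limiting members of the family, which use tie-breaking rounds. Let $n_j$ be the number of times an athlete finishes in position $j$. **Generalised plurality** compares the vectors $(n_1,\dots,n_m)$ lexicographically, and **generalised antiplurality** does the same with $(-n_m,\dots,-n_1)$. Both put a unanimous winner first and a unanimous loser last. Deleting such an athlete only erases a coordinate that is zero for everyone else. Both rules therefore satisfy the axioms, and the theorem holds whether or not they are counted as geometric.

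## 4. Further characterisations

### One axiom at a time

If we delete athletes on only one side of the trio, we recover the proposition of Kondratev et al., now expressed in terms of gaps.

**Proposition 5.** *For a scoring rule, independence of unanimous losers holds if and only if all gaps are positive and $r^m_j$ depends only on $j$. Independence of unanimous winners holds if and only if all gaps are positive and $r^m_j$ depends only on $m-j$.*

### Two finishing orders

The proof of Theorem 4 applies the axioms to seasons with at most two finishing orders, but with arbitrarily many races. One order would not be enough, and neither would any fixed number of races.

**Proposition 6.** *A scoring rule that obeys both axioms on all seasons with at most two distinct finishing orders is geometric. On the other hand, for all $M\ge4$ and $N\ge1$ there is a non-geometric scoring rule that obeys both axioms on all seasons with a single finishing order, and on all seasons with at most $N$ races.*

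## 5. Conclusion

A ratio of adjacent gaps can be measured by three athletes and two finishing orders. This has given us:

- a direct proof of the characterisation of geometric scoring rules, for arbitrary real scores and any finite or infinite $M$ (Theorem 4);
- the characterisation for each axiom separately, from the same seasons (Proposition 5);
- the exact number of distinct finishing orders that the characterisation needs (Proposition 6).

### Future directions

Our argument describes the contest between two athletes by one real threshold. Under a rule with tie-breaking rounds, it also matters what happens at the threshold itself. We leave open whether all such rules satisfying both axioms can be classified by a comparably short argument.

## Notes

1. According to Kondratev et al. (2024), Fine and Fine build monotonicity into the definition of a scoring rule, and omit the requirement that unanimous winners and losers be ranked first and last. We know their theorem only through this account, and have not been able to compare our proof with theirs.

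2. In the arXiv version of their paper, the proposition is Proposition 4 and the characterisation is Theorem 6.

3. Related ideas occur elsewhere. Doi and Nakamura (2026), studying Condorcet losers, separate two scoring rules on three candidates by a rational proportion of voters, and then insert further candidates. Dietzenbacher and Kondratev (2020) characterise geometric prize allocations for a single competition using a local consistency axiom.

## Appendix A. Proofs

**Theorem 4.** *The scoring rules that satisfy both independence of unanimous winners and independence of unanimous losers are exactly the geometric ones.*

*Proof.* Take a geometric rule. We may assume that beating $k$ rivals earns $g_k$ points. As $g_k$ is strictly increasing in $k$, a unanimous winner is ranked strictly first and a unanimous loser strictly last. Deleting a unanimous winner changes no other total. Deleting a unanimous loser lowers every other athlete's $k$ by one in each of the $n$ races. Since $g_k=1+pg_{k-1}$, her old total $S$ and new total $S'$ satisfy $S=n+pS'$. In both cases the ranking is preserved.

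Conversely, take a scoring rule that satisfies both axioms.

**Step one: the gaps are positive.**

Let $1\le j<m$. In a season of one race with $m$ athletes, delete unanimous losers until the $(j+1)$th finisher is last. She is now ranked strictly below the $j$th finisher, so the same was true before the deletions. Hence $d^m_j>0$.

**Step two: the gap ratios are equal.**

Let $1\le j\le m-2$, and let $x,y$ be positive integers. Consider the season
$$
\begin{aligned}
x\text{ races:}\quad& W\succ a\succ b\succ c\succ L,\\
y\text{ races:}\quad& W\succ c\succ b\succ a\succ L,
\end{aligned}
$$
where $W$ and $L$ are fixed, possibly empty, ordered lists of $j-1$ and $m-j-2$ other athletes. The total of $a$ minus the total of $b$ is $xd^m_j-yd^m_{j+1}$. Thus $a$ is ranked strictly above $b$ if and only if $y/x<r^m_j$.

Delete the members of $W$ from the top and those of $L$ from the bottom, one at a time. By the axioms, the comparison of $a$ and $b$ does not change. What remains is the same season with $m=3$ and $j=1$, so
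$$\frac yx<r^m_j\iff\frac yx<r^3_1.$$
This holds for every positive rational $y/x$, and both ratios are positive. Hence $r^m_j=r^3_1$.

Let $p$ be this common ratio (if $M\le2$ there are no ratios, and we take $p=1$). Then $d^m_j=p^{m-1-j}d^m_{m-1}$, and adding up the gaps gives
$$s^m_j=s^m_m+d^m_{m-1}\,g_{m-j}\qquad(m\ge2).$$
Since $d^m_{m-1}>0$, and all vectors of length one are affinely equivalent, the rule is geometric. ∎

**Proposition 5.** *For a scoring rule, independence of unanimous losers holds if and only if all gaps are positive and $r^m_j$ depends only on $j$. Independence of unanimous winners holds if and only if all gaps are positive and $r^m_j$ depends only on $m-j$.*

*Proof.* Assume independence of unanimous losers. Step one applies as written, and deleting only $L$ in step two gives $r^m_j=r^{j+2}_j$.

Assume instead independence of unanimous winners. In a single race, deleting the first $j-1$ finishers makes the $j$th a unanimous winner, so $d^m_j>0$. Deleting only $W$ in step two gives $r^m_j=r^{m-j+1}_1$.

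Conversely, positive gaps put a unanimous winner strictly first and a unanimous loser strictly last. The first condition on the ratios says that $(s^m_1,\dots,s^m_{m-1})$ has the same gap ratios as $s^{m-1}$. The second says this of $(s^m_2,\dots,s^m_m)$. Strictly decreasing vectors of equal length with the same gap ratios have proportional gaps, and so are affinely equivalent. Hence deleting a unanimous loser, respectively winner, preserves the ranking of the rest. ∎

**Proposition 6.** *A scoring rule that obeys both axioms on all seasons with at most two distinct finishing orders is geometric. On the other hand, for all $M\ge4$ and $N\ge1$ there is a non-geometric scoring rule that obeys both axioms on all seasons with a single finishing order, and on all seasons with at most $N$ races.*

*Proof.* Every season that occurs in steps one and two has at most two distinct finishing orders. This proves the first claim.

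For the second, let $s^m_j=(N+m)^{m-j}$. Then $r^3_1=N+3$ and $r^4_1=N+4$, whereas every gap ratio of a geometric rule equals $p$. So the rule is not geometric. Its scores are strictly decreasing, so on a season with a single finishing order it returns that order, both before and after a deletion.

For seasons with at most $N$ races, we use the observation of Kondratev et al. (2024) that steep scores imitate generalised plurality. Athletes with the same counts $(n_1,\dots,n_m)$ are tied. Otherwise, let $j$ be the best position at which their counts differ. Then $j<m$, since the two count vectors have the same sum. With $q=N+m$, the athlete with more $j$th places leads by at least
$$q^{m-j}-Nq^{m-j-1}>0.$$
Thus the rule agrees with generalised plurality on these seasons. Generalised plurality satisfies both axioms (Section 3), and a deletion does not change the number of races, so the claim follows. ∎

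## References

Dietzenbacher, B. J. and Kondratev, A. Y. (2020). Fair and consistent prize allocation in competitions. arXiv:2008.08985.

Doi, R. and Nakamura, K. (2026). Condorcet-loser dominance among scoring rules. arXiv:2604.05916.

Fine, B. and Fine, K. (1974). Social choice and individual ranking II. *Review of Economic Studies*, 41(4):459–475.

Fishburn, P. C. (1981). Inverted orders for monotone scoring rules. *Discrete Applied Mathematics*, 3(1):27–36.

Kondratev, A. Y., Ianovski, E., and Nesterov, A. S. (2024). How should we score athletes and candidates: geometric scoring rules. *Operations Research*, 72(6):2507–2525. arXiv:1907.05082.
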